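\documentclass[leqno]{amsart}
\usepackage{amssymb,mathrsfs,longtable}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{wrn}[thm]{Warning}
\newtheorem{nul}[thm]{}

\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Om}{\mathscr{O}^{m}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator*{\colim}{colim}

\title[Partially parametrized higher category theory]{Right adjoints in partially parametrized higher category theory}
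\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\infty$-categories over a base in which only certain \emph{marked} morphisms are required to have cocartesian lifts. When every morphism is marked, Barwick, Dotto, Glasman, Nardin and Shah constructed cofree objects, right Kan extensions and internal Homs. Each comes from a right adjoint to a pullback functor, and we determine exactly when such an adjoint exists. Our main results are: (1) a necessary and sufficient condition for pullback along an arbitrary functor of marked $\infty$-categories to have a right adjoint, with a formula for the adjoint, (2) a classification of the marked bases over which this condition always holds, and (3) a characterization of the marked bases over which there is an internal Hom. No factorization system is assumed.
\end{abstract}

\maketitle

\tableofcontents

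\section{Partially parametrized $\infty$-categories}

Let $T$ be an $\infty$-category, and put $S=T^\op$. In \cite{BDGNS}, a $T$-$\infty$-category is a cocartesian fibration over $S$. That paper attaches to each $\infty$-category $D$ a $T$-$\infty$-category $\underline D_T$ with the universal property
\[\Fun_{T^\op}(C,\underline D_T)\simeq\Fun(C,D)\]
\cite[Th.~7.8]{BDGNS}, and it shows that $T$-$\infty$-categories have an internal Hom \cite[Th.~9.7]{BDGNS}.

Many structures have cocartesian lifts of only some morphisms. An $\infty$-operad, for instance, is only required to lift the inert ones. Both theorems can fail in that generality. To find out exactly where they hold, we treat them as instances of one question about pullback functors.

\begin{dfn}
A \emph{marked $\infty$-category} is an $\infty$-category $S$ with a class of \emph{marked} edges that contains the equivalences and is closed under homotopy and composition. A functor is \emph{marked} if it preserves marked edges. We write $S^\flat$ and $S^\sharp$ for the least and the greatest marking. An edge of a slice or of a fiber product is marked if its images are.

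A \emph{partial fibration} over a marked $\infty$-category $S$ is a functor $p\colon C\to S$ such that, for each $c\in C$, every marked edge $e\colon p(c)\to t$ has a $p$-cocartesian lift $c\to e_!c$. We always mark $C$ by the cocartesian edges that lie over marked edges.
\end{dfn}

\begin{ntn}\label{ntn:Fib}
Write $\Fib(S)$ for the $\infty$-category of partial fibrations over $S$ and marked functors over $S$. Write $\Fun^+_S(C,D)$ for the $\infty$-category of such functors and $\Map^+_S(C,D)$ for its core. Thus $\Fib(S^\sharp)$ is the $\infty$-category of $T$-$\infty$-categories, and $\Fib(S^\flat)=(\Cat)_{/S}$.

All constructions are homotopy invariant ones. Our $\infty$-categories are small unless we say otherwise, and the conditions we shall find do not depend on the universe. The word \emph{cofinal} is used as in \cite{HTT}, and $|K|$ is the homotopy type of $K$.
\end{ntn}

\begin{nul}\label{nul:slice}
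A marked functor $f\colon X\to S$ induces a functor
\[f^*\colon\Fib(S)\to\Fib(X),\qquad C\mapsto X\times_SC.\]
Suppose that $f$ is itself a partial fibration, and let $C\to X$ be a functor. An edge of $C$ over a marked edge of $X$ is cocartesian over $X$ if and only if it is cocartesian over $S$ \cite[Pr.~2.4.1.3]{HTT}. Hence $\Fib(X)\simeq\Fib(S)_{/X}$, and $f^*$ forms the product with $X$.
\end{nul}

\begin{nul}
The question is when $f^*$ has a right adjoint. The $T$-objects of \cite{BDGNS} come from the functor $S^\flat\to S^\sharp$, its right Kan extensions from functors $X^\sharp\to S^\sharp$, and its internal Homs from cocartesian fibrations $X\to S^\sharp$.

Our main result, Th.~\ref{thm:main}, answers the question for every $f$. Given $x\in X$ and morphisms $s_0\to s_1\to f(x)$, there is an $\infty$-category over $\Delta^1$ whose objects over $i$ are the morphisms $y\to x$ equipped with a factorization of $s_i\to f(x)$ through a marked edge $s_i\to f(y)$. \emph{The right adjoint exists if and only if, for all such data, the fiber over $1$ becomes cofinal once the marked edges are inverted.} From this we determine the bases for which every $f^*$ has a right adjoint (Th.~\ref{thm:all}) and those for which $\Fib(S)$ is cartesian closed (Th.~\ref{thm:closed} and Th.~\ref{thm:cancel}).
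\end{nul}

\begin{nul}
Here is the closest earlier work. For the least markings, the answer is the Giraud--Conduch\'e criterion, due for $\infty$-categories to Lurie \cite[\S B.3]{HA} and Ayala--Francis \cite{AF}. For general markings, Lurie gives sufficient conditions \cite[Th.~B.4.2]{HA}; see also \cite{BS}. Abell\'an, Haugseng and Martini prove that the adjoint exists whenever the target is fully marked, and they do so for $(\infty,2)$-categories \cite[\S 4.6]{AHM}. Blom, Loubaton and Ruit give a necessary and sufficient condition when the marked edges form the left class of a factorization system and $f$ is a partial fibration \cite{BLR}.

Th.~\ref{thm:main} removes the hypotheses on the marking and on $f$ from these results, in the setting of partial fibrations of $\infty$-categories. It does not treat $(\infty,2)$-categories, nor the locally cocartesian edges and limit conditions permitted in \cite{HA}, nor the Segal conditions of \cite{BLR}. We also do not address the Yoneda lemma of \cite{BDGNS}.
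\end{nul}

\section{Examples of partially parametrized $\infty$-categories}

Throughout this section $S$ is a marked $\infty$-category.

\begin{exm}\label{exm:constant}
For a marked $\infty$-category $B$, let $LB$ be its localization at the marked edges. For any $\infty$-category $D$, the projection $D\times S\to S$ is a partial fibration, and $\Map^+_S(C,D\times S)\simeq\Map(LC,D)$. In particular, $L\colon\Fib(S)\to\Cat$ is a left adjoint.
\end{exm}

\begin{exm}
If $X\to S$ is a partial fibration and $x\in X$ lies over $u$, then $X_{/x}\to S_{/u}$ is a partial fibration. Its marked edges are those that are marked in $X$. We write $1$ for the terminal object of $S_{/u}$, so that $X_{/x}$ has a terminal object lying over $1$.
\end{exm}

\begin{cnstr}\label{cnstr:free}
Let $\Om(S)\subset\Fun(\Delta^1,S)$ be the full subcategory of marked edges. For a functor $p\colon K\to S$, put
\[F_SK=K\times_S\Om(S).\]
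Its objects are the pairs $(k,e)$ with $e\colon p(k)\to t$ marked, and it maps to $S$ by $(k,e)\mapsto t$. We write $\iota\colon K\to F_SK$ for $k\mapsto(k,\id)$. If $K$ is a simplex $\sigma\colon\Delta^n\to S$, we write $F_S(\sigma)$.
\end{cnstr}

Parts (1) and (2) of the next result are known: see \cite[Th.~4.5]{GHN} for $S^\sharp$, \cite{Shah} for factorization systems, and \cite[\S4]{AHM} in general. We include the short proof.

\begin{prp}\label{prp:free}
Let $p\colon K\to S$ be a functor.
\begin{enumerate}
\item $F_SK$ is a partial fibration. An edge is marked if and only if it is invertible in $K$ and marked in $S$.
\item Restriction along $\iota$ is an equivalence $\Fun^+_S(F_SK,D)\simeq\Fun_{/S}(K,D)$ for every $D\in\Fib(S)$.
\item For an object $(k,e)$ over $u$, there is an equivalence
\[(F_SK)_{/(k,e)}\simeq F_{S_{/u}}(K_{/k})\]
of partial fibrations over $S_{/u}$, where $K_{/k}$ maps to $S_{/u}$ by composition with $e$.
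\end{enumerate}
\begin{proof}
The functor $K\times_S\Fun(\Delta^1,S)\to S$ is a cocartesian fibration whose cocartesian edges are those inverted in $K$ \cite[Cor.~2.4.7.12]{HTT}. The full subcategory $F_SK$ is closed under pushforward along marked edges. This gives (1).

The functor $\iota$ is fully faithful and has a right adjoint, with counit $(k,\id)\to(k,e)$. So a functor $F_SK\to D$ over $S$ is a relative left Kan extension along $\iota$ if and only if it carries these counits to cocartesian edges. By (1) and \cite[Pr.~2.4.1.7]{HTT}, this happens if and only if it is marked. Now (2) follows from \cite[Pr.~4.3.2.15]{HTT}.

For (3), use that slices commute with fiber products and that
\[\Fun(\Delta^1,S)_{/e}\simeq S_{/p(k)}\times_{S_{/u}}\Fun(\Delta^1,S_{/u}).\qedhere\]
\end{proof}
\end{prp}

\begin{lem}\label{lem:loc}
Let $\rho\colon C\to C'$ be a morphism of $\Fib(S)$ with a fully faithful right (respectively, left) adjoint relative to $S$. Let $f\colon X\to S$ be marked. Then $f^*\rho$ is the localization at the base changes of the components of the unit (respectively, counit). For $D\in\Fib(X)$, the map
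\[\Map^+_X(f^*C',D)\to\Map^+_X(f^*C,D)\]
is an equivalence onto the space of marked functors that invert these edges.
\begin{proof}
Relative adjunctions are stable under base change \cite[Pr.~7.3.2.5]{HA}, and a functor with a fully faithful adjoint is such a localization. The inverted edges lie over equivalences of $X$, so the universal property of the localization also holds over $X$. Since $f^*\rho$ is marked and essentially surjective, every marked edge of $f^*C'$ is the image of a marked edge. So a functor out of $f^*C'$ is marked if and only if its composite with $f^*\rho$ is.
\end{proof}
\end{lem}

We shall apply this to two morphisms.

\begin{exm}\label{exm:epsilon}
For $C\in\Fib(S)$, the universal property of cocartesian edges shows that $\iota\colon C\to F_SC$ has a left adjoint relative to $S$, namely $\epsilon(c,e)=e_!c$. Its unit is $(c,e)\to(e_!c,\id)$. The functor $\epsilon$ is marked and $\epsilon\iota\simeq\id$. So $\epsilon$ is the counit of the adjunction in Pr.~\ref{prp:free}(2), and it is natural in $C$.
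\end{exm}

\begin{exm}\label{exm:rho}
Let $\sigma\colon\Delta^n\to S$, with $n\geq1$, be a simplex whose edge $e=\sigma(0\to1)$ is marked. Let $\sigma'$ be the face that omits the vertex $1$. The inclusion $F_S(\sigma')\subset F_S(\sigma)$ has a right adjoint $\rho$ relative to $S$, whose counit at $(1,e')$ is
\[(0,e'e)\to(1,e').\]
Indeed, this edge induces an equivalence on maps from any object $(0,e'')$, and neither of its ends receives a map from an object $(j,e'')$ with $j\geq2$. The functor $\rho$ is marked by Pr.~\ref{prp:free}(1).
\end{exm}

\section{Weak cofinality}

\begin{dfn}\label{dfn:weak}
Let $B$ be a marked $\infty$-category. A functor $j\colon B'\to B$ is \emph{weakly cofinal} if the composite $B'\to LB$ is cofinal. A presheaf $\phi\colon B^\op\to\Top$ is \emph{local} if it inverts the marked edges.
\end{dfn}

\begin{nul}\label{nul:weak}
Localization functors are cofinal \cite[Pr.~7.1.10]{Cisinski}. Hence $j$ is weakly cofinal if and only if
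\[\lim_{B^\op}\phi\to\lim_{B'^{\,\op}}\phi j\]
is an equivalence for every local $\phi$. In particular, weakly cofinal functors are weak homotopy equivalences. If $i\colon B''\to B'$ is cofinal, then $j$ is weakly cofinal if and only if $ji$ is. If $j$ is a marked functor, then it is weakly cofinal if and only if $Lj$ is cofinal.
\end{nul}

The following reformulation will be used in the last section.

\begin{lem}\label{lem:sections}
Let $A$ be a marked $\infty$-category over $\Delta^1$ whose marked edges lie in the fibers $A_0$ and $A_1$. Let $\Gamma A$ be its $\infty$-category of sections. Then $A_1\subset A$ is weakly cofinal if and only if the source functor $\Gamma A\to A_0$ is weakly cofinal.
\begin{proof}
Let $W$ be the left Kan extension to $A$ of the terminal presheaf on $A_1$, so that $W(y)=|A_1\times_AA_{y/}|$ and $\lim_{A_1^\op}\phi\simeq\Map(W,\phi)$. Put $W_0=W|A_0$. The functor $\Gamma A\to A_0$ is a cartesian fibration with fibers $A_1\times_AA_{y/}$. So $\lim_{(\Gamma A)^\op}\phi_0\simeq\Map(W_0,\phi_0)$ for any presheaf $\phi_0$ on $A_0$.

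Let $i_!$ be left Kan extension along $A_0\subset A$, which extends a presheaf by the empty space. Since $W$ is terminal on $A_1$, we have $\ast\simeq W\sqcup_{i_!W_0}i_!\ast$. For every presheaf $\phi$ on $A$, we therefore have a pullback square
\[
\begin{tikzcd}
\Map(\ast,\phi)\ar[r]\ar[d]&\Map(\ast,\phi|A_0)\ar[d]\\
\Map(W,\phi)\ar[r]&\Map(W_0,\phi|A_0).
\end{tikzcd}
\]
This proves the ``if'' direction.

Conversely, take a local $\phi_0$ and a map $\xi\colon W_0\to\phi_0$. The pushout $\phi=W\sqcup_{i_!W_0}i_!\phi_0$ restricts to $\phi_0$ on $A_0$ and is terminal on $A_1$, so it is local. The canonical map $W\to\phi$ lies over $\xi$. If the left vertical map is an equivalence, then the fiber of the right one over $\xi$ is contractible.
\end{proof}
\end{lem}

\section{A technical result: gluing partial fibrations}

Colimits in $\Fib(X)$ are not in general computed in $\Cat$. We need to recognize one kind of pushout there, and this is the step at which the marked edges get inverted.

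\begin{rec}\label{rec:corr}
Fix $\infty$-categories $B$ and $B'$. A \emph{correspondence} is an $\infty$-category $A$ over $\Delta^1$ whose fibers over $0$ and $1$ are identified with $B$ and $B'$. Sending $A$ to the restriction of $\Map_A(-,-)$ is an equivalence from the $\infty$-category of correspondences to $\Fun(B^\op\times B',\Top)$; see \cite[\S4]{AF} and \cite[Th.~C]{Stevenson}.

It follows that the space of functors $A\to D$ extending given functors $G\colon B\to D$ and $G'\colon B'\to D$ is
\[\Nat\bigl(\Map_A(-,-),\Map_D(G-,G'-)\bigr).\]
Indeed, an extension is a map of correspondences from $A$ to the pullback of $D\times\Delta^1\to D\star D$ along $G\star G'$.
\end{rec}

\begin{prp}\label{prp:glue}
Let $q\colon A\to X$ be a partial fibration, and let $A\to\Delta^2$ be a functor that inverts the marked edges. For $I\subset\{0,1,2\}$, let $A_I$ be the full subcategory over $I$, and for $c\in A_2$ put $A_{I/c}=A_I\times_AA_{/c}$. The square
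\[
\begin{tikzcd}
A_1\ar[r]\ar[d]&A_{12}\ar[d]\\
A_{01}\ar[r]&A
\end{tikzcd}
\]
is a pushout in $\Fib(X)$ if and only if $A_{1/c}\subset A_{01/c}$ is weakly cofinal for every $c\in A_2$.
\begin{proof}
Put $B=A_{01}$. The square is a pushout if and only if
\[r_D\colon\Map^+_X(A,D)\to\Map^+_X(B,D)\times_{\Map^+_X(A_1,D)}\Map^+_X(A_{12},D)\]
is an equivalence for every $D\in\Fib(X)$. Both sides lie over the space of pairs of marked functors $G\colon B\to D$ and $G'\colon A_2\to D$ over $X$. Fix such a pair. Every extension of it to $A$ or to $A_{12}$ is marked, because marked edges lie in $B$ or in $A_2$. Define functors on $B^\op\times A_2$ by
\[H(b,c)=\Map_A(b,c),\quad N(b,c)=\Map_D(Gb,G'c),\quad Q(b,c)=\Map_X(qb,qc).\]
By Rec.~\ref{rec:corr}, the map that $r_D$ induces on fibers over $(G,G')$ is the restriction map
\begin{equation}\label{eq:restrict}
\Nat_{/Q}(H,N)\to\Nat_{/Q|}(H|,N|),
\end{equation}
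where the bar denotes restriction to $A_1^\op\times A_2$.

Assume the cofinality condition. Apply the end formula for natural transformations \cite[Pr.~5.1]{GHN} in the variable $A_2$. It exhibits \eqref{eq:restrict} as a limit, indexed by the twisted arrows $\gamma\colon c\to c'$ of $A_2$, of the restriction maps
\[\Nat_{/Q(-,c')}\bigl(H(-,c),N(-,c')\bigr)\to\Nat_{/Q(-,c')|}\bigl(H(-,c)|,N(-,c')|\bigr).\]
This is the map $\lim_{(A_{01/c})^\op}\phi_\gamma\to\lim_{(A_{1/c})^\op}\phi_\gamma$, where $\phi_\gamma(g\colon b\to c)$ is the space of morphisms $Gb\to G'c'$ lying over $q(\gamma g)$. The presheaf $\phi_\gamma$ is local, because $G$ carries marked edges to cocartesian edges. So each of these maps is an equivalence, and so is $r_D$.

Conversely, assume that the square is a pushout. Fix $c\in A_2$ and a local presheaf $\phi$ on $A_{01/c}$. We build a partial fibration that detects the limit of $\phi$. Regard $\phi$ as a map $\Phi\to H(-,c)$ of presheaves on $B$. Using right Kan extension along $\{c\}\to A_2$, define
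\[N(b,c')=H(b,c')\times_{H(b,c)^{\Map(c',c)}}\Phi(b)^{\Map(c',c)}.\]
Let $D\to A$ be the map of correspondences from $B$ to $A_2$ that belongs to $N\to H$. The fiber of $N(b,c')\to H(b,c')$ over $g$ is the limit of the spaces $\phi(\gamma g)$ over $\gamma\in\Map(c',c)$. As $\phi$ is local, each marked edge $b\to b'$ of $B$ gives a pullback square
\[
\begin{tikzcd}
N(b',c')\ar[r]\ar[d]&N(b,c')\ar[d]\\
H(b',c')\ar[r]&H(b,c').
\end{tikzcd}
\]
So this edge is cocartesian for $D\to A$. Every edge of $A_2$ is also cocartesian for $D\to A$, since there are no morphisms from $A_2$ to $B$. Hence $D\to X$ is a partial fibration, and the functors $B\to D$, $A_2\to D$ and $D\to A$ are marked.

Both $r_D$ and $r_A$ are equivalences. Pass to their fibers over the inclusions of $B$ and $A_2$, and then to fibers over the identity of $A$. We find that
\[\Nat_{/H}(H,N)\to\Nat_{/H|}(H|,N|)\]
is an equivalence. By the universal property of the right Kan extension, this is the map $\lim_{(A_{01/c})^\op}\phi\to\lim_{(A_{1/c})^\op}\phi$.
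\end{proof}
\end{prp}

\section{Parametrized pushforwards}

We can now state and prove the main theorem. Fix a marked functor $f\colon X\to S$.

\begin{cnstr}\label{cnstr:Fac}
Let $x\in X$, put $Z=S_{/f(x)}$, and let $a\colon s_0\to s_1$ be an edge of $Z$. Define a marked $\infty$-category over $\Delta^1$ by
\[\Fac(x,a)=X_{/x}\times_ZF_Z(a).\]
An object over $i$ consists of a morphism $y\to x$ of $X$ and a marked edge $s_i\to f(y)$ of $Z$. An edge is marked if it lies in a fiber over $\Delta^1$ and is marked in $X$.
\end{cnstr}

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item The functor $f^*\colon\Fib(S)\to\Fib(X)$ has a right adjoint $f_*$.
\item For every $2$-simplex $\Delta^2\to S$, the functor $f^*F_S$ carries the pushout $\Delta^2\simeq\Delta^{\{0,1\}}\sqcup_{\Delta^{\{1\}}}\Delta^{\{1,2\}}$ to a pushout in $\Fib(X)$.
\item For every $x\in X$ and every edge $a$ of $S_{/f(x)}$, the inclusion
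\[\Fac(x,a)_1\subset\Fac(x,a)\]
of the fiber over $1$ is weakly cofinal.
\end{enumerate}
When these hold, $f_*D$ is determined by natural equivalences
\[\Map_{/S}(K,f_*D)\simeq\Map^+_X\bigl(K\times_S\Om(S)\times_SX,\,D\bigr)\]
for $K\in(\Cat)_{/S}$, and for $C\in\Fib(S)$ there are natural equivalences
\[\Fun^+_S(C,f_*D)\simeq\Fun^+_X(f^*C,D).\]
\end{thm}

The formula is the marked analogue of those in \cite[Pr.~2.9, Df.~9.2]{BDGNS}. The idea of building the adjoint first as a simplicial space follows \cite{AF} and \cite{BLR}.

\begin{proof}
Since $F_S$ is a left adjoint, (1) implies (2).

\emph{Step 1: simplices.} Let $\sigma=(s_0\to\dots\to s_n)$ be a simplex of $S$ with $n\geq2$. Put $A=f^*F_S(\sigma)$, and map it to $\Delta^2$ by $i\mapsto\min(i,2)$. An object $c\in A_2$ consists of an index $j\geq2$, an object $x\in X$ and a marked edge $s_j\to f(x)$. By Pr.~\ref{prp:free}(3),
\[A_{01/c}\simeq\Fac(x,a)\qquad\text{and}\qquad A_{1/c}\simeq\Fac(x,a)_1,\]
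where $a$ is the edge $s_0\to s_1$ over $f(x)$. Every pair $(x,a)$ occurs for $n=2$, with $s_2=f(x)$. So Pr.~\ref{prp:glue} shows that (2) implies (3). It also shows that (3) implies
\begin{equation}\label{eq:segal}
f^*F_S\Delta^n\simeq f^*F_S\Delta^{\{0,1\}}\sqcup_{f^*F_S\Delta^{\{1\}}}f^*F_S\Delta^{\{1,\dots,n\}}
\end{equation}
in $\Fib(X)$, for every simplex of $S$ of dimension $n\geq2$. For the rest of the proof, assume (3) and fix $D\in\Fib(X)$.

\emph{Step 2: an $\infty$-category $R$ over $S$.} Put $\mathscr E=\Om(S)\times_SX$, and regard it over $S$ by the source functor, so that $f^*F_SK=K\times_S\mathscr E$. A functor $f^*F_SK\to D$ over $X$ is marked if and only if it is marked on each fiber $\mathscr E_s=f^*F_S(s)$ over an object of $K$.

Let $\mathrm N$ be the fully faithful nerve from $\Cat$ to simplicial spaces, whose image consists of the complete Segal spaces \cite{JT}. For a simplicial space $Y$ over $\mathrm NS$, let
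\[\Psi(Y)\subset\Map_{/\mathrm NX}(Y\times_{\mathrm NS}\mathrm N\mathscr E,\mathrm ND)\]
be the union of the components of those maps whose restriction over each vertex of $Y$ is a marked functor. Colimits of simplicial spaces are universal, and every vertex of a colimit comes from one of its terms. So $\Psi$ carries colimits to limits, and it is represented by a simplicial space over $\mathrm NS$.

This simplicial space is Segal, by \eqref{eq:segal} and induction. Its fiber over $s$ is the nerve of $\Fun^+_X(\mathscr E_s,D)$, which is complete. Any map from the free-living isomorphism to $\mathrm NS$ factors uniquely through a vertex, so the whole Segal space is complete. It is therefore the nerve of an $\infty$-category $R$ over $S$, and
\begin{equation}\label{eq:R}
\Map_{/S}(K,R)\simeq\Map^+_X(f^*F_SK,D)
\end{equation}
naturally in $K$.

\emph{Step 3: $R$ is a partial fibration.} Let $e\colon s_0\to s_1$ be marked. An edge of $R$ over $e$ is a marked functor $f^*F_S(e)\to D$. Call it \emph{special} if it inverts the edges
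\[(0,e'e,y)\to(1,e',y)\]
for all $y\in X$ and all marked $e'\colon s_1\to f(y)$.

Apply Lm.~\ref{lem:loc} to Ex.~\ref{exm:rho}, noting that $\rho$ is a retraction. For $n=1$, we find that passing to the source is an equivalence from the space of special edges over $e$ to the space of objects over $s_0$. For $n=2$, let $\sigma=(s_0\to s_1\to s_2)$ extend $e$. We find that passing to the long edge is an equivalence from the space of $2$-simplices over $\sigma$ with special first edge to the space of edges over $s_0\to s_2$.

Now fix a special edge $g\colon r_0\to r_1$ and take fibers. Composition with $g$ is an equivalence from the space of edges out of $r_1$ over $s_1\to s_2$ to the space of edges out of $r_0$ over $s_0\to s_2$. As $\sigma$ was arbitrary, $g$ is cocartesian. So $R$ is a partial fibration. By uniqueness of cocartesian lifts, its marked edges are exactly the special ones.

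\emph{Step 4: the universal property.} Let $C\in\Fib(S)$. By Lm.~\ref{lem:loc}, Ex.~\ref{exm:epsilon} and \eqref{eq:R}, there is a natural inclusion of components
\[\Map^+_X(f^*C,D)\to\Map^+_X(f^*F_SC,D)\simeq\Map_{/S}(C,R).\]
Its image consists of the functors $G\colon C\to R$ whose transpose inverts the class $W_0$ of edges $(c,e,y)\to(e_!c,\id,y)$.

By Step 3, $G$ is marked if and only if its transpose inverts the class $W_1$ of edges $(c,e'e,y)\to(e_!c,e',y)$, with $e$ and $e'$ marked. We have $W_0\subset W_1$. Moreover the localization $f^*\epsilon$ at $W_0$ inverts $W_1$, because $(e'e)_!c\simeq e'_!e_!c$. So the two conditions agree, and
\[\Map^+_X(f^*C,D)\simeq\Map^+_S(C,R)\]
naturally in $C$. This proves (1), with $f_*D=R$. Replacing $C$ by $C\times\Delta^n$ gives the last assertion of the theorem.
\end{proof}

We first recover the cases that were known.

\begin{exm}\label{exm:sharp}
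If the structure map $s_1\to f(x)$ is marked, then $\Fac(x,a)$ has a terminal object in its fiber over $1$, so the condition holds for $(x,a)$. In particular $f_*$ always exists when the target is $S^\sharp$. This is the case of $\infty$-categories in \cite[\S4.6]{AHM}, and it contains the existence statements of \cite[Pr.~2.9, Th.~7.8, Th.~9.7]{BDGNS}.
\end{exm}

\begin{exm}\label{exm:flat}
For $X^\flat\to S^\flat$ we have $\Fac(x,a)=X_{/x}\times_{S_{/f(x)}}\Delta^1$. By Quillen's Theorem A \cite[Th.~4.1.3.1]{HTT}, condition (3) says that for every morphism $y\to x$ and every factorization of its image, the $\infty$-category of lifts of that factorization is weakly contractible. This is the usual Conduch\'e condition.
\end{exm}

\begin{exm}
Suppose that the marked edges of $X$ and $S$ are the left classes of factorization systems with right classes $X^r$ and $S^r$, and that $f$ preserves both classes. Then $f_*$ exists if and only if $X^r\to S^r$ satisfies the usual Conduch\'e condition. When $f$ is a partial fibration, this is the criterion of \cite{BLR}.

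To see this, consider the full subcategory of $\Fac(x,a)$ on which $y\to x$ lies in $X^r$. It is reflective: factor $y\to x$ and push forward along the marked factor. The units are marked and the reflector inverts marked edges, so this subcategory is $L\Fac(x,a)$. Uniqueness of factorizations in $S$ identifies it with $X^r_{/x}\times_{S^r_{/f(x)}}\Delta^1$, formed along the reflection of $a$ into $S^r_{/f(x)}$. Every edge of $S^r_{/f(x)}$ is its own reflection, so Ex.~\ref{exm:flat} applies.
\end{exm}

The next example shows that even passage to a fiber need not have a right adjoint.

\begin{exm}\label{exm:fiber}
For the inclusion of an object $u\in S$, the $\infty$-category $\Fac(u,a)$ is the full subcategory of $\Delta^1$ on those $i$ for which $s_i\to u$ is marked. So the functor $C\mapsto C_u$ has a right adjoint if and only if a morphism $b$ with target $u$ is marked whenever some composite $ba$ is.
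\end{exm}

Here is the converse to Ex.~\ref{exm:sharp}.

\begin{thm}\label{thm:all}
For a marked $\infty$-category $S$, the following are equivalent.
\begin{enumerate}
\item Pullback along every marked functor $X\to S$ has a right adjoint.
\item Pullback along every functor $(\Delta^1)^\flat\to S$ has a right adjoint.
\item For any morphisms $s\xrightarrow{a}t\xrightarrow{b}u$, either $a$ is an equivalence or $b$ is marked.
\end{enumerate}
In particular, if every object of $S$ receives a noninvertible morphism, then \textup{(1)} holds only for $S^\sharp$.
\begin{proof}
If $a$ is an equivalence, then $\Fac(x,a)\simeq\Fac(x,a)_1\times\Delta^1$. Together with Ex.~\ref{exm:sharp}, this shows that (3) implies (1). Clearly (1) implies (2).

Assume (2), and let $b$ be unmarked. Let $f\colon(\Delta^1)^\flat\to S$ be the edge $ba$, and take $x=1$. Only the equivalences of $\Fac(x,a)$ are marked, so its fiber over $1$ is cofinal. In particular, the object given by $y=0$ and $\id_s$ maps to an object of that fiber. The latter cannot have $y=1$, since $b$ is unmarked. So it is a marked edge $e\colon t\to s$ with $(ba)e\simeq b$, and the morphism to it gives $ea\simeq\id_s$.

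We have shown that every morphism into the source of an unmarked edge has a left inverse. The edge $ba$ is unmarked, since $(ba)e\simeq b$. So $e$ has a left inverse as well as a right inverse, and hence $e$ and $a$ are equivalences.
\end{proof}
\end{thm}

\section{$S$-objects in $\infty$-categories}

For the functor $S^\flat\to S$ nothing has to be inverted, and Th.~\ref{thm:main} reduces to a homotopy coherent Ore condition. We record this special case because it is the one that concerns \cite[Th.~7.8]{BDGNS}.

\begin{cor}\label{cor:cofree}
For a marked $\infty$-category $S$, the following are equivalent.
\begin{enumerate}
\item For every $\infty$-category $D$, possibly large, there is a partial fibration $\underline D_S$ with natural equivalences $\Fun^+_S(C,\underline D_S)\simeq\Fun(C,D)$ for $C\in\Fib(S)$.
\item There is such a partial fibration for the single $\infty$-category $D=\Top$.
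\item For every $u\in S$ and every span $y\xleftarrow{e}s\to t$ in $S_{/u}$ with $e$ marked, the $\infty$-category of cocones $y\to z\leftarrow t$ under it in $S_{/u}$ with $t\to z$ marked is weakly contractible.
\end{enumerate}
In this case the fiber of $\underline D_S$ over $s$ is $\Fun(F_S(s),D)$.
\begin{proof}
Let $f\colon S^\flat\to S$ be the identity. Then $\Fac(u,a)=F_{S_{/u}}(a)^\flat$, and by Quillen's Theorem A, (3) is condition (3) of Th.~\ref{thm:main}. So (3) implies (1), with $\underline D_S=f_*(D\times S)$.

Assume (2). For a $2$-simplex $\sigma$, let $P$ be the pushout of $F_S\Delta^{\{0,1\}}$ and $F_S\Delta^{\{1,2\}}$ along $F_S\Delta^{\{1\}}$, formed in $\Cat$. Since $\Fun(F_SK,\Top)\simeq\Fun_{/S}(K,\underline{\Top}_S)$, the restriction functor
\[\Fun(F_S(\sigma),\Top)\to\Fun(P,\Top)\]
is an equivalence. So is its left adjoint, and the Yoneda lemma shows that $P\to F_S(\sigma)$ is fully faithful. It is also essentially surjective. Thus condition (2) of Th.~\ref{thm:main} holds, and (3) follows.
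\end{proof}
\end{cor}

\section{Partially parametrized functor categories}

We turn to the internal Hom. Call $X\in\Fib(S)$ \emph{exponentiable} if the endofunctor $X\times_S-$ of $\Fib(S)$ has a right adjoint.

\begin{dfn}\label{dfn:flatalong}
Let $Y$ be a partial fibration over $Z=S_{/u}$, and let $a\colon s\to t$ be an edge of $Z$. We say that $Y$ is \emph{flat along $a$} if
\[Y\times_ZF_Z(t)\to Y\times_ZF_Z(a)\]
is weakly cofinal. This property passes to retracts in $\Fib(Z)$.
\end{dfn}

\begin{prp}\label{prp:exp}
A partial fibration $p\colon X\to S$ is exponentiable if and only if, for every $x\in X$, the partial fibration $X_{/x}$ is flat along every edge of $S_{/p(x)}$.
\begin{proof}
The stated condition is (3) of Th.~\ref{thm:main} for $p$. By \ref{nul:slice}, the functor $X\times_S-$ is $p^*$ followed by the forgetful functor $\Fib(S)_{/X}\to\Fib(S)$. The latter has a right adjoint and reflects pushouts. So if $p^*$ has a right adjoint, then so does $X\times_S-$. Conversely, if $X\times_S-$ has one, then $p$ satisfies (2) of Th.~\ref{thm:main}.
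\end{proof}
\end{prp}

To decide whether every object is exponentiable, it is enough to test pairs of edges. For $K\to Z=S_{/u}$, we extend the map to the cone $K^\rhd$ by sending the cone point to $1$.

\begin{thm}\label{thm:closed}
For any marked $\infty$-category $S$, the following are equivalent.
\begin{enumerate}
\item $\Fib(S)$ is cartesian closed.
\item $F_S(\sigma)$ is exponentiable for every $2$-simplex $\sigma$ of $S$.
\item For every $u\in S$ and any two edges $a'$ and $a\colon s\to t$ of $Z=S_{/u}$, the inclusion
\[F_Z(a'^{\,\rhd})\times_ZF_Z(t)\subset F_Z(a'^{\,\rhd})\times_ZF_Z(a)\]
of $\infty$-categories of marked cospans is weakly cofinal.
\end{enumerate}
\begin{proof}
Clearly (1) implies (2). The edge $a'$ is a $2$-simplex $\sigma$ of $S$ ending at $u$, and $F_Z(a'^{\,\rhd})$ is the slice of $F_S(\sigma)$ at $(2,\id)$. So (2) implies (3) by Pr.~\ref{prp:exp}.

Assume (3). Taking $a'$ degenerate and passing to retracts, we see that $F_Z(K^\rhd)$ is flat along every edge whenever $K$ is $\varnothing$, $\Delta^0$ or $\Delta^1$.

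\emph{Step 1: free objects on vertices and edges are exponentiable.} By Pr.~\ref{prp:free}(3), a slice of such an object has the form $F_ZK$, where $K$ is $\Delta^0$ or $\Delta^1$ and its last vertex $k$ maps to $1$ by a marked edge. That edge defines a terminal object of $F_ZK$ over $1$. So $\iota$ extends to a functor $K^\rhd\to F_ZK$ over $Z$, which exhibits $F_ZK$ as a retract of $F_Z(K^\rhd)$. Now Pr.~\ref{prp:exp} applies.

The slices of $Z$ are slices of $S$, so $Z$ also satisfies (3). Hence $F_Z(t)$ and $F_Z(a)$ are exponentiable in $\Fib(Z)$.

\emph{Step 2: $F_Z(K^\rhd)$ is flat along $a$ for every $K\to Z$.} By Step 1 and Ex.~\ref{exm:constant}, the functors
\[K\mapsto L\bigl(F_ZK\times_ZF_Z(t)\bigr)\qquad\text{and}\qquad K\mapsto L\bigl(F_ZK\times_ZF_Z(a)\bigr)\]
preserve colimits. Cofinal functors are the left class of a factorization system on $\Cat$, so they are closed under colimits in $\Fun(\Delta^1,\Cat)$. Therefore the objects $K\in(\Cat)_{/Z}$ for which $F_ZK$ is flat along $a$ are closed under colimits. The functor $K\mapsto K^\rhd$ carries colimits to colimits under $\varnothing^\rhd$, and the vertices and edges of $Z$ generate $(\Cat)_{/Z}$ under colimits. The claim follows.

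\emph{Step 3: arbitrary objects.} Let $Y=X_{/x}$ for some $X\in\Fib(S)$ and $x\in X_u$. As $Y$ has a terminal object over $1$, it is a retract of $Y^\rhd$ over $Z$. So $F_ZY$ is flat along $a$. By Lm.~\ref{lem:loc} and Ex.~\ref{exm:epsilon}, the marked functor $F_ZY\times_ZC\to Y\times_ZC$ is a localization, hence cofinal, for both $C=F_Z(t)$ and $C=F_Z(a)$. It follows from \ref{nul:weak} that $Y$ is flat along $a$. Now Pr.~\ref{prp:exp} gives (1).
\end{proof}
\end{thm}

For many markings of interest the localization can be eliminated from this criterion, leaving conditions on homotopy types alone.

\begin{ntn}\label{ntn:PJ}
Call the marking of $S$ \emph{cancellative} if $g$ is marked whenever $e$ and $ge$ are. For $Z=S_{/u}$, let $Z^\circ\subset Z$ be the full subcategory of unmarked morphisms to $u$. For $w,s\in Z$, let
\[P(w,s)=F_Z(w)\times_ZF_Z(s)\]
be the $\infty$-category of cospans $w\to z\leftarrow s$ of marked edges. For an edge $a\colon s\to t$ of $Z$, let $J(a)\subset F_Z(t)$ be the full subcategory of those marked edges $e\colon t\to z$ for which $ea$ is also marked.
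\end{ntn}

\begin{thm}\label{thm:cancel}
Suppose that the marking of $S$ is cancellative. Then $\Fib(S)$ is cartesian closed if and only if the following three conditions hold.
\begin{enumerate}
\item If a composite $ba$ in $S$ is marked, then so is $b$.
\item For every slice $Z=S_{/u}$ and every edge $a$ of $Z^\circ$, the $\infty$-category $J(a)$ is weakly contractible.
\item For every slice $Z=S_{/u}$, every $w\in Z^\circ$ and every marked edge $s\to t$ of $Z^\circ$, the functor $P(w,t)\to P(w,s)$ is a weak homotopy equivalence.
\end{enumerate}
\begin{proof}
Fix $Z=S_{/u}$ and an edge $a\colon s\to t$ of $Z$. Let $Z^m\subset Z$ be the wide subcategory of marked edges. Cancellation has three consequences: $F_Z(s)=(Z^m)_{s/}$, the functor $J(a)\to Z^m$ is a left fibration, and a marked edge has either both ends or neither end in $Z^\circ$. Composition with $a$ defines $a^*\colon J(a)\to F_Z(s)$. Put $P(w,a)=F_Z(w)\times_ZJ(a)$. We begin with two observations.

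\emph{First observation.} Let $Y\in\Fib(Z)$. Put $A=Y\times_ZF_Z(a)$ and $A'=Y\times_ZJ(a)\subset A_1$. The target functor $\Gamma A\to A_1$ is a cocartesian fibration; let $\Gamma'$ be its restriction to $A'$. For $c\in A'$, the canonical edge $a^*c\to c$ is terminal among edges from $A_0$ to $c$. These edges therefore define a right adjoint $A'\to\Gamma'$ of the projection, and right adjoints are cofinal. By Lm.~\ref{lem:sections} we obtain the following.
\begin{itemize}
\item[(A)] If $\Gamma'\subset\Gamma A$ is cofinal, then $Y$ is flat along $a$ if and only if the functor $a^*\colon Y\times_ZJ(a)\to Y\times_ZF_Z(s)$ is weakly cofinal.
\end{itemize}

\emph{Second observation.} As a left fibration over $Z^m$, $J(a)$ is the colimit of the corepresentable ones $F_Z(z)$ for $z\in J(a)^\op$. So $|P(w,a)|\simeq\colim_{z\in J(a)^\op}|P(w,z)|$. For each such $z$ the edge $s\to z$ is marked, which gives the following.
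\begin{itemize}
\item[(B)] If (3) holds and $w$ and $a$ lie in $Z^\circ$, then $a^*\colon|P(w,a)|\to|P(w,s)|$ is equivalent to the projection $|J(a)|\times|P(w,s)|\to|P(w,s)|$.
\end{itemize}

\emph{Necessity.} Assume that $\Fib(S)$ is cartesian closed. The objects $F_Z(1)$ and $F_Z(w\to1)$ are slices of free partial fibrations over $S$, so they are flat along $a$.

Suppose that $s\to1$ is marked. Then $P(1,s)$ is nonempty. Flatness of $F_Z(1)$ forces $P(1,t)$ to be nonempty, and so $t\notin Z^\circ$. This is (1).

Now let $w$ and $a$ lie in $Z^\circ$. Since $P(1,s)$ and $P(1,t)$ are empty, we have
\[F_Z(w\to1)\times_ZF_Z(a)=F_Z(w)\times_ZF_Z(a).\]
So $Y=F_Z(w)$ is flat along $a$. For this $Y$, every edge of $A$ lies over a marked edge of $Z$, by cancellation. Thus the target of any section of $A$ lies in $A'$; that is, $\Gamma'=\Gamma A$. By (A), the functor $P(w,a)\to P(w,s)$ is weakly cofinal, hence a weak homotopy equivalence. When $a$ is marked, this is (3). Taking $w=s$ and using (B) then gives (2), because $P(s,s)$ is nonempty.

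\emph{Sufficiency.} Assume (1)--(3), and let $Y=X_{/x}$ for some $X\in\Fib(S)$ and $x\in X_u$. We must show that $Y$ is flat along $a$. If $t\to1$ is marked, this is Ex.~\ref{exm:sharp}. Otherwise $a$ lies in $Z^\circ$, by (1).

For $e\in F_Z(t)$, the $\infty$-category of objects of $J(a)$ under $e$ is $J(ea)$. So $J(a)\subset F_Z(t)$ is cofinal, by (2). The functors $\Gamma A\to A_1\to F_Z(t)$ are cocartesian fibrations, and cofinal functors are stable under pullback along these \cite[Rk.~4.1.2.10, Pr.~4.1.2.15]{HTT}. Hence $\Gamma'\subset\Gamma A$ is cofinal, and (A) applies.

The restriction of $Y$ to $Z^m$ is a cocartesian fibration, classified by some $\mathbf Y\colon Z^m\to\Cat$. By \cite[Cor.~3.3.4.3]{HTT}, the functor $L(a^*)$ is
\[\colim_{J(a)}\mathbf Y\to\colim_{F_Z(s)}\mathbf Y.\]
We claim that this is an equivalence for every functor $\mathbf Y\colon Z^m\to\Cat$. Both sides preserve colimits in $\mathbf Y$ and products with $\Delta^n$, so we may assume that $\mathbf Y$ is corepresented by an object $w$. The map is then $|P(w,a)|\to|P(w,s)|$. For $w\in Z^\circ$ it is an equivalence by (B) and (2). For $w\notin Z^\circ$ both sides are empty. So $a^*$ is weakly cofinal, as required.
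\end{proof}
\end{thm}

\begin{exm}
For $S^\sharp$ each $Z^\circ$ is empty, and we recover the internal Hom of \cite[Th.~9.7]{BDGNS}. For $S^\flat$ the conditions say that no two noninvertible morphisms are composable.
\end{exm}

\begin{exm}
Let $I$ be a weakly contractible $\infty$-category. Put $S=I^\rhd$, and mark the edges of $I$ and the identity of the cone point. Then \emph{$\Fib(S)$ is cartesian closed if and only if $I$ is sifted}.

Indeed, the marking is cancellative, and conditions (1) and (2) of Th.~\ref{thm:cancel} are automatic. The only nonempty $Z^\circ$ is $I$ itself. Condition (3) says that each functor $s\mapsto|P(w,s)|$ on $I^\op$ inverts all edges. This functor has colimit $|I_{w/}|\simeq\ast$. Since $I$ is weakly contractible, (3) holds exactly when every $P(w,s)$ is weakly contractible, that is, when the diagonal of $I$ is cofinal.

By contrast, the conditions of Cor.~\ref{cor:cofree} hold for this $S$ if and only if every span in $I$ has a weakly contractible $\infty$-category of cocones. This is the notion of \emph{confluence} studied by Sattler and W\"arn \cite{SW}. The category $I=\Delta^\op$ is sifted, but the span formed by the two face maps out of $[1]$ has no cocone. So there are bases with internal Homs and without cofree objects. The base $(\Delta^2)^\flat$ has cofree objects and is not cartesian closed. The two theorems of \cite{BDGNS} are thus independent of each other in the marked setting.
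\end{exm}

\begin{wrn}
Cancellation cannot be dropped from Th.~\ref{thm:cancel}. Let $S$ be the category of finite sets with a binary relation and maps that preserve the relation. Mark the maps that also reflect it. Every map out of $\varnothing$ is marked, so condition (1) fails. By Ex.~\ref{exm:fiber}, some fiber functors do not even have right adjoints. Nevertheless, \emph{$\Fib(S)$ is cartesian closed}.

To prove this, let $K$ and $K'$ be ordinary categories over $Z=S_{/u}$. An object of $F_ZK\times_ZF_ZK'$ is a marked cospan $k\to z\leftarrow k'$. Let $H(K,K')$ be the full subcategory on which $k\sqcup k'\to z$ is bijective. It is coreflective: pull the relation on $z$ back to $k\sqcup k'$. The counits are marked and the coreflector inverts marked edges, so
\[H(K,K')\simeq L(F_ZK\times_ZF_ZK').\]
The projection $H(K,K')\to K\times K'$ has a right adjoint, natural in $K'$. It relates an element of $k$ and an element of $k'$, in either order, exactly when their images in $u$ are so related. Hence $K\times K'\to H(K,K')$ is cofinal. Since $K\times\{1\}\to K\times\Delta^1$ is cofinal, so is $H(K,t)\to H(K,a)$ for every edge $a\colon s\to t$ of $Z$. This verifies condition (3) of Th.~\ref{thm:closed}.
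\end{wrn}

\appendix

\section{Notational glossary}

\begin{longtable}{lp{0.72\linewidth}}
$\Fac(x,a)$ & the $\infty$-category of marked factorizations; see Cnstr.~\ref{cnstr:Fac}.\\
$\Fib(S)$ & the $\infty$-category of partial fibrations over $S$; see Nt.~\ref{ntn:Fib}.\\
$F_SK$ & the free partial fibration on $K\to S$; see Cnstr.~\ref{cnstr:free}.\\
$\Fun^+_S$, $\Map^+_S$ & marked functors over $S$; see Nt.~\ref{ntn:Fib}.\\
$\Gamma A$ & the sections of $A\to\Delta^1$; see Lm.~\ref{lem:sections}.\\
$J(a)$ & the marked edges $e$ for which $ea$ is marked; see Nt.~\ref{ntn:PJ}.\\
$LB$ & the localization of $B$ at its marked edges; see Ex.~\ref{exm:constant}.\\
$\Om(S)$ & the full subcategory of marked edges in $\Fun(\Delta^1,S)$.\\
$P(w,s)$ & the marked cospans from $w$ to $s$; see Nt.~\ref{ntn:PJ}.\\
$\Top$ & the $\infty$-category of small spaces.\\
$Z^\circ$ & the unmarked morphisms to $u$, inside $Z=S_{/u}$; see Nt.~\ref{ntn:PJ}.\\
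\end{longtable}

\end{document}
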